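\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\cO}{\mathcal O}

\begin{document}

\title[Generic free subgroups: a short proof]{A short proof that generic subgroups are free in actions with a contracting element}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Han and Yang proved that, for a proper action with a contracting element, purely exponential growth and the Dal'bo--Otal--Peign\'e condition, a generic $k$-tuple freely generates a quasi-isometrically embedded subgroup with contracting orbit. For statistically convex-cocompact actions the genericity is exponential. We give a short proof of both statements from the definitions. It does not need the Dal'bo--Otal--Peign\'e condition, and it gives statistical hyperbolicity as an immediate corollary.
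\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Setting}
Let $G$ be a group that is not virtually cyclic, acting properly by isometries on a proper geodesic space $(Y,d)$ with basepoint $o$. Balls and neighbourhoods are closed. For $g\in G$ and $X\subseteq G$ put
\[
|g|=d(o,go),\qquad B_t=\{g:|g|\le t\},\qquad
\delta_X=\limsup_{t\to\infty}\tfrac1t\log\#(X\cap B_t),\qquad \delta=\delta_G .
\]
We use the definitions of \cite{HY}. A set $A\subseteq Y$ is \emph{contracting} if, for some $\kappa>0$, every geodesic at distance at least $\kappa$ from $A$ has nearest-point projection to $A$ of diameter at most $\kappa$. An element $h$ is \emph{contracting} if $j\mapsto h^jo$ is a quasi-isometric embedding of $\mathbb Z$ with contracting image. \emph{We assume throughout that $G$ has a contracting element $h$.}

For $0<M_1\le M_2$, let $\cO$ be the set of $g\in G$ such that some geodesic, possibly constant, from $B(o,M_2)$ to $B(go,M_2)$ has interior disjoint from the $M_1$-neighbourhood of $Go$. The action
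\begin{itemize}
\item has \emph{purely exponential growth} (PEG) if $\delta<\infty$ and $\#B_t\asymp e^{\delta t}$ for $t\geq 0$;
\item satisfies the \emph{DOP condition} if $\sum_{g\in\cO}|g|e^{-\delta|g|}<\infty$ for some $M_1,M_2$;
\item is \emph{statistically convex-cocompact} (SCC) if $\delta_\cO<\delta<\infty$ for some $M_1,M_2$.
\end{itemize}

\subsection*{Known results}
Han and Yang \cite[Theorems 1.4, 1.5, 1.8]{HY} proved the following. Under PEG and DOP, the proportion of $k$-tuples in $B_n^k$ that freely generate a quasi-isometrically embedded subgroup with contracting orbit tends to $1$. Under SCC it does so exponentially fast. In both cases the action is statistically hyperbolic in the sense of Duchin, Leli\`evre and Mooney \cite{DLM}. I know of no other proof in this generality.

Earlier, Gilman, Miasnikov and Osin \cite{GMO} treated random words in hyperbolic groups, and Yang \cite{Y20} showed that under PEG a single generic element is contracting. The recent genericity theorems of Choi \cite{Ch} and Ding--Yang \cite{DY} cover finitely generated acylindrically hyperbolic groups, but they concern single elements counted in a word metric.

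\subsection*{Results}

\begin{theorem}\label{main}
Fix $k\ge2$ and $0<\varepsilon<1$, and choose $u_1,\dots,u_k$ independently and uniformly in $B_n$. If the action has PEG, the following hold with probability tending to $1$ as $n\to\infty$.
\begin{enumerate}
\item[(i)] Every reduced word $w$ with $m$ letters from $u_1^{\pm1},\dots,u_k^{\pm1}$ satisfies
\[(1-\varepsilon)nm\le |w|\le nm.\]
Thus $H=\langle u_1,\dots,u_k\rangle$ is free of rank $k$, and its orbit map is a quasi-isometric embedding.
\item[(ii)] The orbit $Ho$ is contracting, and so is every nontrivial element of $H$.
\end{enumerate}
If the action is SCC, then it has PEG and the convergence is exponentially fast.
\end{theorem}

\begin{corollary}[Statistical hyperbolicity]
Under PEG, the average of $d(xo,yo)/n$ over $x,y\in B_n$ tends to $2$. For every sufficiently large $\Delta$, so does the average over the annulus $\{g:n-\Delta\le|g|\le n+\Delta\}$.
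\end{corollary}

\begin{proof}
Apply (i) to $w=u_1^{-1}u_2$ and let $\varepsilon\to0$. For large $\Delta$, PEG shows that the annulus contains at least half of $B_{n+\Delta}$, so the exceptional pairs have vanishing proportion there too.
\end{proof}

\subsection*{What is new}
These statements contain the three theorems of Han and Yang, with the DOP hypothesis removed. The main contribution is the proof.

The proof in \cite{HY} imports the theory of admissible paths \cite{Y14} and the bounded intersection property of axes. It also imports Yang's theorems on purely exponential growth and on barrier-free elements, which rest on his extension lemma \cite{Y19}. It then shows that five families of sets are negligible, mostly by case analysis of the excursions of geodesics away from the orbit. Statistical hyperbolicity needs a further argument.

We use none of these results. The contraction of the axis is used once, to build a family of pseudometrics (Lemma~\ref{vis}). After that the geometry is the triangle inequality and classical ping-pong. The counting rests on one estimate, an analogue of Kraft's inequality for prefix codes (Lemma~\ref{kraft}). The SCC case needs one more lemma, which gives both PEG and the exponential rate.

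Several ideas have precedents. Lemma~\ref{vis} is a form of the bounded geodesic image property, modelled on Karlsson's lemma for Floyd metrics \cite{K}. Our gates and shadows are variants of the barriers of \cite{Y19} and the shadows of \cite{Co,Y22}. The proof of Lemma~\ref{kraft} adapts Sullivan's shadow lemma \cite{S}, and Lemma~\ref{sum} is an analogue of Yang's estimate for barrier-free elements. The overlap count in Section~\ref{peg} shortens those of \cite{HY}. Cutting geodesics at their returns to the orbit, as in Section~\ref{scc}, comes from \cite{DPPS,ACT,Y19}.

\section{Gates and ping-pong}

Let $A=\langle h\rangle o$, with contraction constant $\kappa$. For $y\in Y$, let $\pi(y)$ be the least integer $j$ such that $h^jo$ is a nearest point of $A$ to $y$. Then $\pi(o)=0$ and $\pi(hy)=\pi(y)+1$. Choose an integer $K\ge1$ such that $|h^j|\le2\kappa+3$ implies $|j|\le K$. Put
\[
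C=\kappa+1+11K|h|,\qquad
\varphi(y)=\max\bigl\{-10,\min\{10,\pi(y)/K\}\bigr\},
\]
and for $a\in G$ put
\[
\rho_a(y,z)=|\varphi(a^{-1}y)-\varphi(a^{-1}z)|.
\]
Each $\rho_a$ is a pseudometric on $Y$, and $\rho_{ga}(gy,gz)=\rho_a(y,z)$.

\begin{lemma}\label{vis}
If $\rho_a(y,z)>1$, then every geodesic from $y$ to $z$ meets $B(ao,C)$.
\end{lemma}

\begin{proof}
We may take $a=1$. Suppose a geodesic from $y$ to $z$ misses $B(o,C)$. Subdivide it into steps of length at most $1$. Keep the endpoints and those subdivision points that lie within $\kappa+1$ of $A$, and call them $y=y_0,\dots,y_m=z$.

If the segment $[y_i,y_{i+1}]$ stays at distance at least $\kappa$ from $A$, its projection has diameter at most $\kappa$. Otherwise it contains a step with both ends within $\kappa+1$ of $A$. It then equals that step, and the projections of its ends are at most $2\kappa+3$ apart. In both cases $|\pi(y_i)-\pi(y_{i+1})|\le K$.

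If $m\le1$, this gives $\rho_1(y,z)\le1$. Suppose $m\geq 2$. For $0<i<m$ we have $|h^{\pi(y_i)}|>C-\kappa-1$, so $|\pi(y_i)|>11K$. Hence $\pi(y_0),\dots,\pi(y_m)$ all have the same sign and absolute value greater than $10K$. Thus $\rho_1(y,z)=0$.
\end{proof}

In particular,
\begin{align}
\rho_a(y,z)>1&\ \Longrightarrow\ d(y,ao)+d(ao,z)\le d(y,z)+2C,\label{between}\\
d(y,ao)>d(y,z)+C&\ \Longrightarrow\ \rho_a(y,z)\le1.\label{far}
\end{align}
The \emph{shadow} of $a$ is $S(a)=\{z\in Y:\rho_a(o,z)>1\}$. We call $a$ a \emph{gate} of $g\in G$ if $\rho_a(o,go)\ge7$.

\begin{lemma}\label{shadow}
Let $z\in S(b)$.
\begin{enumerate}
\item[(a)] If $|b|>|a|+3C$, then $\rho_a(bo,z)\le1$.
\item[(b)] If $|b|\ge|a|$ and $z\in S(a)$, then $|a^{-1}b|\le|b|-|a|+4C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{between}, $d(z,bo)\le d(z,o)-|b|+2C<d(z,ao)-C$. Apply \eqref{far}.

(b) A geodesic from $o$ to $z$ passes within $C$ of $ao$ and of $bo$, at times within $C$ of $|a|$ and $|b|$ respectively.
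\end{proof}

Given $u_1,\dots,u_k\in G$, we call the $2k$ symbols $u_i^{\pm1}$ \emph{letters}.

\begin{proposition}[Ping-pong]\label{pp}
Let $R\ge0$. Suppose that each letter $x$ has $|x|>2R+3C$ and has a gate $a_x\in B_R$, and that the $2k$ shadows $S(a_x)$ are pairwise disjoint. Then every reduced word satisfies
\begin{equation}\label{length}
|x_1\cdots x_m|\ \ge\ \sum_{i=1}^m\bigl(|x_i|-2R-2C\bigr)\ \ge\ Cm,
\end{equation}
and conclusion \textup{(ii)} of Theorem~\ref{main} holds.
\end{proposition}

\begin{proof}
We claim that $z\notin S(a_{x^{-1}})$ implies $\rho_{a_x}(o,xz)\ge5$. Put $b=xa_{x^{-1}}$. By equivariance, $\rho_b(xo,o)\ge7$ and $\rho_b(xo,xz)\le1$, so both $xo$ and $xz$ lie in $S(b)$. Also $|b|\ge|x|-R>|a_x|+3C$. Lemma~\ref{shadow}(a) gives $\rho_{a_x}(xo,xz)\le2$, and the claim follows.

The point $o$ lies in no shadow. By the claim and induction, every reduced word $q$ beginning with $x$ has $\rho_{a_x}(o,qo)\ge5$, and in particular $qo\in S(a_x)$. If $w=pq$ is reduced, then $p^{-1}$ does not begin with $x$, so $p^{-1}o\notin S(a_x)$. Thus $c=pa_x$ satisfies
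\begin{equation}\label{wall}
\rho_c(o,wo)=\rho_{a_x}(p^{-1}o,qo)\ge4,\qquad d(co,po)\le R.
\end{equation}
By \eqref{between}, $|pq|\ge|p|+|q|-2R-2C$. Induction gives \eqref{length}. So $H$ is free on the $u_i$ and quasi-isometrically embedded, and so are its nontrivial cyclic subgroups.

It remains to show that $H'o$ is contracting when $H'$ is $H$ or a cyclic subgroup of $H$. In either case $H'$ is quasiconvex in the Cayley tree of $H$. So there is $D\ge R+C$ such that, for every prefix $p$ of an element of $H'$, the ball $B(po,R+C)$ lies in the $D$-neighbourhood of $H'o$. Let $[z,z']$ be any geodesic at distance greater than $D$ from $H'o$, and choose nearest points of $H'o$ to $z$ and $z'$. After translating by $H'$, these are $o$ and $wo$ with $w\in H'$. It suffices to bound $|w|$.

Let $w=pq$ be a reduced factorization with $q$ nonempty. By \eqref{wall}, one of $\rho_c(o,z)$, $\rho_c(z,z')$, $\rho_c(z',wo)$ exceeds $1$. So one of the geodesics $[o,z]$, $[z,z']$, $[z',wo]$ contains a point $y\in B(po,R+C)$. It is not $[z,z']$, because $d(y,H'o)\le D$. If it is $[o,z]$, then $o$ is a nearest point of $H'o$ to $y$, so $d(y,o)\le D$ and $|p|\le2D$. In the remaining case $|q|\le2D$ in the same way. Splitting $w$ in the middle and using \eqref{length}, we see that $w$ has at most $4D/C+1$ letters.
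\end{proof}

\section{A Kraft inequality}

From now on the action has PEG or is SCC. Then $0<\delta<\infty$: in the first case because $G$ is infinite, and in the second because $1\in\cO$. Write
\[P_X(\sigma)=\sum_{g\in X}e^{-\sigma|g|}\qquad(\sigma>0).\]
This series converges for $\sigma>\delta_X$ and diverges for $\sigma<\delta_X$. Constants implied by $\lesssim$ depend only on the action and the fixed data $o,h,k,\varepsilon,M$, where $M$ is introduced below.

\begin{lemma}\label{kraft}
Let $W\subseteq G$. Suppose that for each $z\in Y$ at most $N$ elements $w\in W$ satisfy $\rho_w(o,z)\ge10$. Then $P_W(\delta)\lesssim N$.
\end{lemma}

\begin{proof}
Let $\delta<\sigma\le\delta+1$ and $G_0=\{b\in G:\pi(bo)=0\}$. Each element of $G$ is uniquely $h^jb$ with $b\in G_0$, and
\[|h^jb|=d(h^{-j}o,bo)\ge|h^j|+|b|-2C.\]
For $|j|>K$ this is \eqref{between} with $a=1$. For $|j|\le K$ it holds because $|h^j|\le C$. Since $|h^j|$ grows linearly, $P_{\langle h\rangle}(\delta)<\infty$. Hence $P_G(\sigma)\lesssim P_{G_0}(\sigma)$.

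For $w\in G$ put $f_w=h^{10K}$ if $\varphi(w^{-1}o)\le0$, and $f_w=h^{-10K}$ otherwise. Then $|f_w|\le C$, and for every $b\in G_0$,
\[\rho_w(o,wf_wbo)=|\varphi(w^{-1}o)-\varphi(f_wbo)|\ge10.\]
So the map $W\times G_0\to G$, $(w,b)\mapsto wf_wb$, is at most $N$-to-one. Therefore
\[P_W(\sigma)P_{G_0}(\sigma)\le e^{\sigma C}NP_G(\sigma)\lesssim NP_{G_0}(\sigma).\]
Cancel $P_{G_0}(\sigma)$ and let $\sigma\downarrow\delta$.
\end{proof}

By Lemma~\ref{shadow}(b), for every $z\in Y$ and $t,L\ge0$,
\begin{equation}\label{few}
\#\{w:z\in S(w),\ t\le|w|\le t+L\}\le\#B_{L+4C}.
\end{equation}
So Lemma~\ref{kraft} applies to annuli, and gives
\begin{equation}\label{upper}
\sum_{t\le|w|\le t+1}e^{-\delta|w|}\lesssim1,\qquad\text{and hence}\qquad \#B_t\lesssim e^{\delta t}.
\end{equation}

Our second application shows that long stretches without gates are rare. Fix $M>0$, and for each $g$ fix a geodesic $\gamma_g\colon[0,|g|]\to Y$ from $o$ to $go$. Call $t$ a \emph{return time} of $g$ if $d(\gamma_g(t),Go)\le M$. The return times form a closed set containing $0$ and $|g|$. For return times $s\le t$, a \emph{piece of $g$ over $[s,t]$} is any element
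\[v=a^{-1}b\quad\text{with}\quad d(ao,\gamma_g(s))\le M,\quad d(bo,\gamma_g(t))\le M.\]
Its length $|v|$ is within $2M$ of $t-s$. The piece is \emph{gate-free} if $g$ has no gate $c$ with $s<|c|<t$. Let $V$ be the set of all gate-free pieces of all elements of $G$.

\begin{lemma}\label{sum}
$P_V(\delta)<\infty$.
\end{lemma}

\begin{proof}
Put $L=4M+3C$ and fix $z\in Y$. Among the finitely many $w\in V$ with $\rho_w(o,z)\ge10$, if there are any, let $v$ be a longest one. We show that none of them has $L<|w|<|v|-L$. By \eqref{few}, Lemma~\ref{kraft} then applies with $N=2\#B_{L+4C}$.

Suppose $w$ is such an element. Lemma~\ref{shadow}(a) gives $\rho_w(vo,z)\le1$, so $\rho_w(o,vo)\ge9$. Write $v=a^{-1}b$ as a gate-free piece of some $g$ over $[s,t]$, and put $c=aw$. Then $\rho_c(ao,bo)\ge9$.

The distances from $co$ to $ao$ and to $bo$ both exceed $L$. By \eqref{between} their sum is at most $t-s+2M+2C$, so each is less than $t-s-2M-C$. Thus $co$ is at distance less than $t-s-M-C$ from both $\gamma_g(s)$ and $\gamma_g(t)$. It follows that $|c|<t$ and
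\[
|c|>s+M+C\ge|a|+C,\qquad d(go,co)>|g|-t+M+C\ge d(go,bo)+C.
\]
By \eqref{far}, $\rho_c(o,ao)\le1$ and $\rho_c(go,bo)\le1$. Hence $\rho_c(o,go)\ge7$. So $c$ is a gate of $g$ with $s<|c|<t$, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{main} under PEG}\label{peg}

Put $R=\varepsilon n/4$ and let $0\le r\le R/2$. Take $n$ so large that $R>3C$. Each letter is uniformly distributed in $B_n$. Call a letter $x$ \emph{long} if $|x|>n-R$; it then has $|x|>2R+3C$. Call a gate $a$ \emph{usable} if $r\le|a|\le R$. Consider three events:
\begin{enumerate}
\item[$E_1$:] some letter is not long;
\item[$E_2$:] two distinct long letters have usable gates whose shadows meet;
\item[$E_3$:] some long letter has no usable gate.
\end{enumerate}
If none occurs, Proposition~\ref{pp} applies. It gives (ii), and it gives (i) because $|x|-2R-2C\ge n-4R=(1-\varepsilon)n$. By PEG, $\Pr(E_1)\lesssim e^{-\delta R}$.

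\subsection*{The event $E_2$}
Let $a$ and $b$ be the gates, of letters $x$ and $y$ respectively, with $|a|\le|b|$. By Lemma~\ref{shadow}(b), $|a^{-1}b|\le|b|-|a|+4C$.

If $y$ is not the letter $x^{-1}$, then $x$ and $y$ are independent, and \eqref{between} gives
\[|a^{-1}x|\le n-|a|+2C,\qquad |a^{-1}y|\le|a^{-1}b|+|b^{-1}y|\le n-|a|+6C.\]
If $y$ is $x^{-1}$, then $\gamma_x$ passes within $C$ of $ao$ and of $xbo$, at times within $C$ of $|a|$ and $|x|-|b|$. Since $|x|>2R$, we get $|a^{-1}xb|\le|x|-|a|-|b|+4C$. Hence
\[|a^{-1}xa|\le n-2|a|+8C.\]
For a fixed $a$, PEG shows that the displayed condition has probability $\lesssim e^{-2\delta|a|}$ in either case. By \eqref{upper},
\[\Pr(E_2)\lesssim\sum_{|a|\ge r}e^{-2\delta|a|}\lesssim e^{-\delta r}.\]

\subsection*{The event $E_3$}
If $g\in B_n$ has a piece $v=a^{-1}b$ over $[s,t]$, then $|a|\le s+M$ and $g\in avB_{n+4M-|a|-|v|}$. Sum over $a$ and $v$, using PEG and \eqref{upper}. For $g$ uniform in $B_n$, any $X\subseteq G$ and any $T\ge0$, we get
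\begin{equation}\label{count}
\Pr\bigl(g\text{ has a piece in $X$ over some $[s,t]$ with }s\le T\bigr)\lesssim(T+1)P_X(\delta).
\end{equation}

Now take $M=2C$. If $c$ is a gate of $g$ with $|c|\le|g|$, then $d(co,\gamma_g(|c|))\le2C$ by Lemma~\ref{vis}, so $|c|$ is a return time. Suppose $g$ is long and has no usable gate. Let $s$ be its last return time $\le r$, and $t$ its first return time $\ge R$. Then no gate of $g$ has length in $(s,t)$. So a piece over $[s,t]$ lies in $V$, and its length is at least $R/2-2M$. By \eqref{count},
\[\Pr(E_3)\lesssim(r+1)\sum_{v\in V,\ |v|\ge R/2-2M}e^{-\delta|v|}.\]
For fixed $r$, this tends to $0$ as $n\to\infty$, by Lemma~\ref{sum}. So the probability that (i) or (ii) fails has upper limit $\lesssim e^{-\delta r}$. Since $r$ is arbitrary, that probability tends to $0$. \qed

\section{Proof of Theorem~\ref{main} under SCC}\label{scc}

Let $M_1,M_2$ be such that $\delta_\cO<\delta$, and now define pieces and $V$ with $M=M_2$. If $(s,t)$ contains no return time, then every piece over $[s,t]$ lies in $\cO$.

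\begin{lemma}\label{gap}
Let $X=G$ or $X=V$. If $\liminf_{t\to\infty}e^{-\delta t}\#(X\cap B_t)=0$, then $P_X(\sigma)<\infty$ for some $\sigma<\delta$.
\end{lemma}

\begin{proof}
For $L>0$, let $Q_L$ be the set of pairs $(b,c)\in(X\cap B_{L+2M})\times\cO$ with $|b|+|c|\ge L-4M$. Put
\[F_L(\sigma)=\sum_{(b,c)\in Q_L}e^{-\sigma(|b|+|c|-4M)}.\]
This function is finite and continuous for $\sigma>\delta_\cO$.

Each $v\in X$ is a piece of some element over some $[s,t]$, gate-free if $X=V$. If $t-s>L$, cut at the last return time $s'\le s+L$ and at the first return time $s''\ge s+L$. This writes $v=bcv'$, where $(b,c)\in Q_L$, $|b|+|c|-4M\le s''-s$, and $v'\in X$ is a piece over $[s'',t]$. Repeating, we obtain $v=b_1c_1\cdots b_mc_mv_0$ with $(b_i,c_i)\in Q_L$, $v_0\in B_{L+2M}$ and
\[\sum_i\bigl(|b_i|+|c_i|-4M\bigr)\le t-s\le|v|+2M.\]
Hence
\[P_X(\sigma)\le e^{2M\sigma}\,\#B_{L+2M}\sum_{m\ge0}F_L(\sigma)^m.\]
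By continuity, it suffices to find $L$ with $F_L(\delta)<1$. Write
\[F_L(\delta)=e^{4M\delta}\sum_{c\in\cO}e^{-\delta|c|}\sum_{b:\,(b,c)\in Q_L}e^{-\delta|b|}.\]
By \eqref{upper}, the inner sum is $\lesssim|c|+1$, uniformly in $L$. It is also at most
\[e^{\delta(|c|+4M)}e^{-\delta L}\#(X\cap B_{L+2M}).\]
By hypothesis, there is a sequence of values of $L$ along which this tends to $0$ for every $c$. Since $\sum_{c\in\cO}(|c|+1)e^{-\delta|c|}<\infty$, dominated convergence gives $F_L(\delta)\to0$ along that sequence.
\end{proof}

For $X=G$ the conclusion of Lemma~\ref{gap} is false, so its hypothesis is false. Together with \eqref{upper}, this proves PEG.

For $X=V$ the hypothesis holds. Indeed,
\[e^{-\delta t}\#(V\cap B_t)=\sum_{v\in V\cap B_t}e^{-\delta|v|}e^{-\delta(t-|v|)}\longrightarrow0\]
by Lemma~\ref{sum} and dominated convergence. So we may fix $\sigma<\delta$ with $P_{V\cup\cO}(\sigma)<\infty$.

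Return to Section~\ref{peg} and take $r=R/2$. The bounds there on $\Pr(E_1)$ and $\Pr(E_2)$ are now exponentially small in $n$, and \eqref{count} holds for any $M$. Suppose $g$ is long and has no usable gate. As before, let $s$ be its last return time $\le r$ and $t$ its first return time $\ge R$. Cut $[s,t]$ at the first and last return times in $[r,R]$, if there are any. This gives at most three intervals. Each of them either lies in $[r,R]$ or has no return time in its interior, and one has length at least $R/6$. So $g$ has a piece in $V\cup\cO$ of length at least $R/6-2M$. By \eqref{count},
\[
\Pr(E_3)\lesssim(n+1)\sum_{v\in V\cup\cO,\ |v|\ge R/6-2M}e^{-\delta|v|}\lesssim(n+1)e^{-(\delta-\sigma)R/6}.
\]
This is exponentially small in $n$, which completes the proof. \qed

\begin{remark}
Allowing constant geodesics changes $\cO$ by a finite set. This does not affect the SCC condition, because $\delta>0$ whenever $G$ is not virtually cyclic. That fact is well known \cite[Theorem A]{Y19}; for completeness, here is a proof in the notation of Lemma~\ref{kraft}.

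The set $G_0$ is infinite, so choose $b\in G_0$ with $|b|>6C$. Give each $g\in G$ the two children $g_i=gf_g^{\,i}b$, $i=1,2$. Then $\rho_g(o,g_io)\ge10$ and $\rho_{gf_g}(g_1o,g_2o)=10$. Since $|f_g^{\,i}b|\ge|b|$, \eqref{between} gives $|g_i|>|g|+4C\ge|gf_g|+3C$. By Lemma~\ref{shadow}(a), $S(g_1)$ and $S(g_2)$ are disjoint subsets of $S(g)$. Shadows are nonempty, as $g_1o\in S(g)$. So the $2^j$ descendants of $1$ in generation $j$ are distinct. They lie in $B_{j(|b|+2C)}$, so $\delta>0$.
\end{remark}

\begin{thebibliography}{DPPS}

\bibitem[ACT]{ACT} G. Arzhantseva, C. Cashen and J. Tao, \emph{Growth tight actions}, Pacific J. Math. 278 (2015); arXiv:1401.0499.

\bibitem[Ch]{Ch} I. Choi, \emph{Acylindrically hyperbolic groups and counting problems}, arXiv:2504.20985.

\bibitem[Co]{Co} R. Coulon, \emph{Patterson--Sullivan theory for groups with a strongly contracting element}, arXiv:2206.07361.

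\bibitem[DPPS]{DPPS} F. Dal'bo, M. Peign\'e, J.-C. Picaud and A. Sambusetti, \emph{On the growth of quotients of Kleinian groups}, Ergodic Theory Dynam. Systems 31 (2011).

\bibitem[DY]{DY} L. Ding and W. Yang, \emph{Growth gaps and exponential genericity in acylindrically hyperbolic groups}, arXiv:2607.25578.

\bibitem[DLM]{DLM} M. Duchin, S. Leli\`evre and C. Mooney, \emph{Statistical hyperbolicity in groups}, Algebr. Geom. Topol. 12 (2012); arXiv:1104.4460.

\bibitem[GMO]{GMO} R. Gilman, A. Miasnikov and D. Osin, \emph{Exponentially generic subsets of groups}, Illinois J. Math. 54 (2010), 371--388.

\bibitem[HY]{HY} S. Han and W. Yang, \emph{Generic free subgroups and statistical hyperbolicity}, Groups Geom. Dyn. 15 (2021), 101--140; arXiv:1812.06265. Statements and numbering refer to the December 2018 preprint. The journal also lists a correction, which I have not consulted.

\bibitem[K]{K} A. Karlsson, \emph{Free subgroups of groups with nontrivial Floyd boundary}, Comm. Algebra 31 (2003).

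\bibitem[S]{S} D. Sullivan, \emph{The density at infinity of a discrete group of hyperbolic motions}, Publ. Math. IH\'ES 50 (1979).

\bibitem[Y14]{Y14} W. Yang, \emph{Growth tightness for groups with contracting elements}, Math. Proc. Cambridge Philos. Soc. 157 (2014); arXiv:1301.5623.

\bibitem[Y19]{Y19} W. Yang, \emph{Statistically convex-cocompact actions of groups with contracting elements}, Int. Math. Res. Not. (2019); arXiv:1612.03648.

\bibitem[Y20]{Y20} W. Yang, \emph{Genericity of contracting elements in groups}, Math. Ann. 376 (2020); arXiv:1707.06006.

\bibitem[Y22]{Y22} W. Yang, \emph{Conformal dynamics at infinity for groups with contracting elements}, arXiv:2208.04861.

\end{thebibliography}

\end{document}
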